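\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Rough flows from a mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the well-posedness theorem of Bailleul and Riedel for flows generated by rough drivers on a Banach space. The solution is found by the contraction principle as a fixed point of the map that averages $\Phi_{tu}\circ\Phi_{us}$ over the intermediate time $u$, and such a fixed point is automatically a flow. The argument needs no sewing lemma, no rough integral and no analysis of a discrete scheme. It covers the whole range $\rho>p-2$ and produces bi-Lipschitz maps.
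\end{abstract}

\maketitle

\section*{Introduction}

Rough drivers were introduced by Bailleul and Riedel \cite{BR} to treat vector fields that are irregular in time in the way Lyons' theory \cite{Lyo} treats irregular signals. Their main theorem, in Section 1.3 of \cite{BR}, concerns the equation $d\varphi=\bfV(\varphi\,;dt)$ for a weak geometric $(p,\rho)$-rough driver $\bfV$ with $\rho>p/3$. It says that there is a unique solution flow, that this flow consists of uniformly $\mcC^\rho$ homeomorphisms with uniformly $\mcC^\rho$ inverses, and that it depends continuously on $\bfV$. Their results on stochastic flows rest on it.

\medskip

The known proofs of results of this kind follow one of two routes. The first composes approximate solutions along a partition and lets the mesh go to zero. Davie \cite{Dav} bounds the Euler scheme by induction on the number of steps, applies the bound again to the derivative of the scheme, and then passes to the limit. Bailleul \cite{Bai} runs one induction for the compositions and another for their derivatives, takes a limit at dyadic times, and extends it by continuity. The proof in \cite{BR} invokes a variant of that result, after checking its hypotheses for the time one maps of some ordinary differential equations. Brault and Lejay \cite{BL} organize the inductions around a four-point condition. The second route, taken by Nualart and Xia \cite{NX} after Gubinelli \cite{Gub}, builds controlled paths and a nonlinear rough integral from the sewing lemma, and then solves an equation for each trajectory.

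\medskip

Here we solve the equation
$$
\varphi_{ts}=\frac{1}{t-s}\int_s^t\varphi_{tu}\circ\varphi_{us}\,du,
$$
in which the integral is an ordinary Riemann integral. Every flow satisfies it, and near the identity the converse holds (Lemma \ref{LemMean}). The driver does not appear in the equation; it only selects the ball in which we look for the solution. One Taylor estimate (Lemma \ref{LemComp}) makes this ball invariant, and the right hand side is a contraction on it because
$$
\int_0^1\big(\lambda^\theta+(1-\lambda)^\theta\big)\,d\lambda=\frac{2}{1+\theta}<1\qquad\text{for }\theta>1.
$$
This replaces the inductions over partitions, the proof that the compositions converge, and the verification of approximate flow axioms. Invertibility comes with the Lipschitz bound, so time reversal is not needed either. Beyond calculus, only the contraction principle is used.

\medskip

Several ingredients are borrowed. The closest relative of our construction is the proof of the non-commutative sewing lemma by Feyel, de La Pradelle and Mokobodzki \cite{FPM}. They iterate composition at the midpoint, in a metric monoid, and recover multiplicativity through rational subdivisions. The Euler maps, the algebraic identity behind Lemma \ref{LemComp}, the four-point estimate in its proof and the final telescoping argument are all found, for rough paths, in \cite{Dav}. Measuring the remainder together with its Lipschitz constant follows \cite{Bai,BL}, and contracting in a weak norm on a ball of a stronger one is a standard device. Averaging is the classical way to correct almost homomorphisms of compact or amenable groups \cite{GKR,HK,Kaz}. What we have not found elsewhere is the mean value characterization of flows and the construction based on it.

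\medskip

Section \ref{SubMean} contains that characterization, Section \ref{SubDrivers} the Taylor estimate, and Section \ref{SubFlows} the theorem and its proof. One constant is missing from the definition of a solution as displayed in \cite{BR}. We restore it in Definition \ref{DefSol}, and the Appendix shows that this is necessary.

\bigskip

\noindent\textbf{Notations.} We fix a Banach space $E$, a horizon $T<\infty$, and exponents $2\leq p<3$ and $p-2<\rho\leq1$.
\begin{itemize}
\item A flow is a family $(\varphi_{ts})_{0\leq s\leq t\leq T}$ of self-maps of $E$ with $\varphi_{tt}=\Id$ and $\varphi_{tu}\circ\varphi_{us}=\varphi_{ts}$ for $s\leq u\leq t$. We set $\TT_\delta:=\{(s,t):0\leq s\leq t\leq T,\ t-s\leq\delta\}$.

\item For a map $f$ from $E$ to a Banach space,
$$
|f|_0:=\sup_x|f(x)|,\qquad |f|_1:=|f|_0+\Lip f,\qquad \|f\|_{n+\rho}:=\sum_{i=0}^n|D^nf|_{0}^{(i)}+[D^nf]_\rho,
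$$
where $|D^nf|_0^{(i)}$ stands for $|D^if|_0$, and $[g]_\rho$ is the supremum of $|g(x)-g(y)|/|x-y|^\rho$ over $0<|x-y|\leq1$. Thus $\|f\|_\rho\leq|f|_1\leq\|f\|_{1+\rho}$.

\item We use without comment the following inequalities, where $j\in\{0,1\}$ and $Fk$ is the pointwise product of an operator-valued map $F$ and a vector field $k$:
\begin{gather*}
|Fk|_j\leq|F|_j\,|k|_j,\qquad |f\circ(\Id+k)|_j\leq(1+|k|_1)\,|f|_j,\\
|f\circ g-f'\circ g'|_0\leq|f-f'|_0+(\Lip f)\,|g-g'|_0.
\end{gather*}
\end{itemize}

\section{Rough flows}

\subsection{Flows and the mean value property}\label{SubMean}

Call a family $\Phi=(\Phi_{ts})_{(s,t)\in\TT_\delta}$ of self-maps of $E$ \emph{admissible} if it is continuous in $(s,t)$ for the uniform distance and $|\Phi_{ts}-\Id|_1\leq\frac18$. Then $\Phi_{tu}\circ\Phi_{us}$ is continuous in $(s,u,t)$, so
$$
(\mcM\Phi)_{ts}:=\int_0^1\Phi_{tu}\circ\Phi_{us}\,d\lambda,\qquad u=s+\lambda(t-s),
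$$
is well defined and continuous in $(s,t)$. Write
$$
\Delta_{tus}:=\Phi_{tu}\circ\Phi_{us}-\Phi_{ts},\qquad s\leq u\leq t.
$$

\begin{lem}[Mean value property]\label{LemMean}
Let $\Phi$ be admissible, with $|\Delta_{tus}|_0\leq N(t-s)$ for some finite constant $N$. If $\mcM\Phi=\Phi$, then $\Delta=0$.
\end{lem}

\begin{proof}
Take $N$ minimal. The assumption $\mcM\Phi=\Phi$ says that $\int_a^b\Delta_{bva}\,dv=0$ for all $(a,b)\in\TT_\delta$. Fix $s\leq u\leq t$ with $0<h:=t-s\leq\delta$. Insert a second time $v\in[s,t]$ and average over it:
$$
G_v:=\begin{cases}\Phi_{tu}\circ\Phi_{uv}\circ\Phi_{vs}&\text{if }v\leq u,\\ \Phi_{tv}\circ\Phi_{vu}\circ\Phi_{us}&\text{if }v>u,\end{cases}
\qquad\quad \overline G:=\frac1h\int_s^tG_v\,dv.
$$

First remove $u$. In both cases $|G_v-\Phi_{tv}\circ\Phi_{vs}|_0\leq\frac98N\max(t-v,v-s)$. The mean of $\Phi_{tv}\circ\Phi_{vs}$ is $\Phi_{ts}$ and the mean of the maximum is $\frac34h$, so
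$$
|\overline G-\Phi_{ts}|_0\leq\tfrac{27}{32}Nh.
$$

Now remove $v$ instead. For $v>u$, the difference $G_v-\Phi_{tu}\circ\Phi_{us}$ equals $\Delta_{tvu}\circ\Phi_{us}$, whose integral over $[u,t]$ is zero. For $v\leq u$, it equals $\Delta_{uvs}$ up to an error of at most $\frac18Nh$, because $\Lip(\Phi_{tu}-\Id)\leq\frac18$; and the integral of $\Delta_{uvs}$ over $[s,u]$ is zero. So
$$
|\overline G-\Phi_{tu}\circ\Phi_{us}|_0\leq\tfrac18Nh.
$$
The two bounds give $N\leq\frac{31}{32}N$, that is $N=0$.
\end{proof}

\subsection{Rough drivers}\label{SubDrivers}

We recall the setting of \cite{BR}, in which vector fields also act as first order differential operators.

\begin{definition}
A \emph{weak geometric $(p,\rho)$-rough driver} $\bfV$ consists of vector fields $V_{ts}$, $W_{ts}$ on $E$, for $0\leq s\leq t\leq T$, such that, with $\VV_{ts}:=W_{ts}+\frac12V_{ts}V_{ts}$,
$$
V_{ts}=V_{tu}+V_{us},\qquad \VV_{ts}=\VV_{tu}+V_{us}V_{tu}+\VV_{us}\qquad(s\leq u\leq t),
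$$
and
$$
\|\bfV\|:=\sup_{s<t}\,\max\left\{\frac{\|V_{ts}\|_{2+\rho}}{(t-s)^{1/p}},\ \frac{\|W_{ts}\|_{1+\rho}}{(t-s)^{2/p}}\right\}<\infty.
$$
The distance $\|\bfV-\bfV'\|$ is given by the same expression for $V-V'$ and $W-W'$.
\end{definition}

Define the vector fields $A_{ts}$ and the \emph{Euler maps} $e_{ts}$ by
$$
A_{ts}:=W_{ts}+\tfrac12(DV_{ts})V_{ts},\qquad e_{ts}:=\Id+V_{ts}+A_{ts}.
$$
Applying the relation for $\VV$ to continuous linear forms gives
\begin{equation}\label{EqChen}
A_{ts}=A_{tu}+A_{us}+(DV_{tu})V_{us}.
\end{equation}
Together with the additivity of $V$, this shows that $e_{ts}$ is continuous in $(s,t)$ for the uniform distance. After multiplying time by a constant that depends only on $p$ and an upper bound for $\|\bfV\|$, we may and do assume that
\begin{equation}\label{EqNorm}
\|V_{ts}\|_{2+\rho}\leq(t-s)^{1/p},\qquad\|A_{ts}\|_{1+\rho}\leq(t-s)^{2/p}.
\end{equation}
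To treat the norms $|\cdot|_0$ and $|\cdot|_1$ together, put $\rho_0:=1$, $\rho_1:=\rho$ and $\theta_j:=(2+\rho_j)/p$. Then $\theta_0=3/p\geq\theta_1>1$.

\begin{lem}[Composition estimate]\label{LemComp}
Let $s\leq u\leq t$ with $\eta:=(t-s)^{1/p}\leq\frac12$. Let $R,S$ be bounded Lipschitz vector fields with $|S|_1\leq\eta^2$. Then, for $j=0,1$,
$$
\big|(e_{tu}+R)\circ(e_{us}+S)-e_{ts}\big|_j\leq(1+2\eta)\,|R|_j+|S|_j+8\,(t-s)^{\theta_j}.
$$
\end{lem}

\begin{proof}
We first note that, for $F$ of class $\mcC^{1+\rho}$ and $|k|_1\leq1$,
\begin{equation}\label{EqShift}
\big|F\circ(\Id+k)-F\big|_j\leq\|F\|_{1+\rho}\,|k|_1^{\rho_j}.
\end{equation}
Indeed, the map on the left is bounded by $|DF|_0|k|_0$. With $z=k(x)$, its increment from $y$ to $x$ is
$$
\big\{F(x+z)-F(x)-F(y+z)+F(y)\big\}+\big\{F(y+k(x))-F(y+k(y))\big\},
$$
of size at most $\big([DF]_\rho|k|_0^\rho+|DF|_0\Lip k\big)|x-y|$, by the mean value inequality for $F(\cdot+z)-F$ and for $F$.

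Now set $k:=V_{us}+A_{us}+S$ and $g:=\Id+k=e_{us}+S$. By \eqref{EqNorm}, we have $|k-V_{us}|_1\leq2\eta^2$ and $|k|_1\leq2\eta\leq1$. By \eqref{EqChen} and Taylor's formula for $V_{tu}\circ g$,
\begin{align*}
(e_{tu}+R)\circ g-e_{ts}=R\circ g+S&+\int_0^1\big(DV_{tu}\circ(\Id+\lambda k)-DV_{tu}\big)k\,d\lambda\\
&+(DV_{tu})(k-V_{us})+\big(A_{tu}\circ g-A_{tu}\big).
\end{align*}
We have $|R\circ g|_j\leq(1+2\eta)|R|_j$. By \eqref{EqNorm} and \eqref{EqShift}, the last three terms have $|\cdot|_j$-norms at most $\eta\,(2\eta)^{\rho_j}\,2\eta$, $\ \eta\cdot2\eta^2$ and $\eta^2(2\eta)^{\rho_j}$. These add up to at most $8\eta^{2+\rho_j}$.
\end{proof}

\subsection{Rough flows}\label{SubFlows}

Let $\mu_{ts}$ be the time one map of the ordinary differential equation $\dot y=V_{ts}(y)+W_{ts}(y)$.

\begin{defn}\label{DefSol}
A flow $\varphi$ \emph{solves} $d\varphi=\bfV(\varphi\,;dt)$ if there are $C,\delta>0$ such that $|\varphi_{ts}-\mu_{ts}|_0\leq C(t-s)^{3/p}$ on $\TT_\delta$.
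\end{defn}

One may replace $\mu$ by $e$ in this definition. To see this, let $\eta=(t-s)^{1/p}\leq1$ and $y_0=x$. Uniformly in $x\in E$ and $\lambda\in[0,1]$, the differential equation gives first $y_\lambda=x+O(\eta)$, then $y_\lambda=x+\lambda V_{ts}(x)+O(\eta^2)$, and then
$$
\dot y_\lambda=V_{ts}(x)+\lambda\,DV_{ts}(x)V_{ts}(x)+W_{ts}(x)+O(\eta^3).
$$
Integrating over $[0,1]$ yields $|\mu_{ts}-e_{ts}|_0=O(\eta^3)$.

Since $p/3>p-2$, the next statement contains the theorem of \cite{BR}. As the maps $\varphi_{ts}$ are unbounded, their $\mcC^\rho$ norms are understood as those of $\varphi_{ts}-\Id$, which are dominated by $|\varphi_{ts}-\Id|_1$.

\begin{thm}\label{ThmMain}
Let $2\leq p<3$ and $p-2<\rho\leq1$, and let $\bfV$ be a weak geometric $(p,\rho)$-rough driver with $\|\bfV\|\leq r$. The equation $d\varphi=\bfV(\varphi\,;dt)$ has a unique solution flow. Each $\varphi_{ts}$ is a homeomorphism of $E$, and
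$$
|\varphi_{ts}-\Id|_1+|\varphi_{ts}^{-1}-\Id|_1\leq C.
$$
If $\varphi'$ is the solution flow for another such driver $\bfV'$ with $\|\bfV'\|\leq r$, then
$$
|\varphi_{ts}-\varphi'_{ts}|_0\leq C\,\|\bfV-\bfV'\|^{1-p/3}.
$$
Both bounds hold for all $0\leq s\leq t\leq T$, with $C$ depending only on $p,\rho,T,r$.
\end{thm}

\begin{proof}
\textbf{a) Existence.} Fix $\kappa$ with $\frac{2}{1+\theta_1}<\kappa<1$ and set $L:=8/(1-\kappa)$. Choose $\delta$ so small that $\sigma:=\delta^{1/p}$ satisfies
$$
\sigma\leq\frac1{16},\qquad L\sigma^\rho\leq1,\qquad\frac{2+2\sigma}{1+\theta_1}\leq\kappa.
$$
Let $\mcB$ be the set of families $\Phi$ on $\TT_\delta$ that are continuous in $(s,t)$ for the uniform distance and satisfy
$$
|\Phi_{ts}-e_{ts}|_j\leq L(t-s)^{\theta_j},\qquad j=0,1.
$$
It contains $e$. Its defining conditions pass to uniform limits, so it is complete for the distance
$$
d(\Phi,\Psi):=\sup_{0<t-s\leq\delta}\frac{|\Phi_{ts}-\Psi_{ts}|_0}{(t-s)^{\theta_0}}.
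$$

For $\Phi\in\mcB$ we have $|\Phi_{ts}-e_{ts}|_1\leq(t-s)^{2/p}$, hence $|\Phi_{ts}-\Id|_1\leq2\sigma\leq\frac18$. So $\Phi$ is admissible and Lemma \ref{LemComp} applies. For $\Phi,\Psi\in\mcB$ we get
\begin{align}
|\Phi_{tu}\circ\Phi_{us}-e_{ts}|_j&\leq L\big\{(1+2\sigma)(t-u)^{\theta_j}+(u-s)^{\theta_j}\big\}+8(t-s)^{\theta_j},\label{EqBall}\\
|\Phi_{tu}\circ\Phi_{us}-\Psi_{tu}\circ\Psi_{us}|_0&\leq d(\Phi,\Psi)\big\{(t-u)^{\theta_0}+(1+2\sigma)(u-s)^{\theta_0}\big\},\notag
\end{align}
where the second line only uses $\Lip\Phi_{tu}\leq1+2\sigma$. Averaged over $u\in[s,t]$, each expression in braces is at most $\kappa(t-s)^{\theta_j}$, with $j=0$ in the second line. Since $\kappa L+8=L$, the map $\mcM$ sends $\mcB$ into itself, and it is a $\kappa$-contraction.

Let $\varphi$ be its fixed point. By \eqref{EqBall} with $j=0$ and the definition of $\mcB$, we have $|\varphi_{tu}\circ\varphi_{us}-\varphi_{ts}|_0=O\big((t-s)^{3/p}\big)$. Lemma \ref{LemMean} then gives $\varphi_{tu}\circ\varphi_{us}=\varphi_{ts}$ on $\TT_\delta$. For $t-s>\delta$, define $\varphi_{ts}$ by composing over consecutive intervals of length at most $\delta$. The choice of intervals is immaterial, since any two choices have a common refinement. This defines a flow, which is a solution because $|\varphi_{ts}-e_{ts}|_0\leq L(t-s)^{3/p}$ on $\TT_\delta$.

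\smallskip

\textbf{b) Regularity.} On $\TT_\delta$ we have $|\varphi_{ts}-\Id|_1\leq\frac18$. By the contraction principle, $\varphi_{ts}$ is then a bijection with an $\frac87$-Lipschitz inverse. A general $\varphi_{ts}$ is a composition of at most $m:=\lceil T/\delta\rceil$ such maps. So $\varphi_{ts}$ and its inverse are Lipschitz with constant $\Lambda:=(8/7)^m$, and they move points by at most $m/8$.

\smallskip

\textbf{c) Uniqueness and continuity.} Let $\psi$ be any flow and $t_i:=s+\frac in(t-s)$. The maps $\varphi_{tt_i}\circ\psi_{t_is}$, for $0\leq i\leq n$, lead from $\varphi_{ts}$ to $\psi_{ts}$. Two consecutive ones differ by at most $\Lambda|\varphi_{t_{i+1}t_i}-\psi_{t_{i+1}t_i}|_0$, so
\begin{equation}\label{EqTelescope}
|\varphi_{ts}-\psi_{ts}|_0\leq\Lambda\,n\sup_{(a,b)\in\TT_{T/n}}|\varphi_{ba}-\psi_{ba}|_0.
\end{equation}
If $\psi$ solves the same equation, the right hand side is $O(n^{1-3/p})$, and $\psi=\varphi$.

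Finally take $\psi=\varphi'$ and suppose $\varepsilon:=\|\bfV-\bfV'\|>0$. The same time change and the same $L,\delta$ serve for both drivers, and their Euler maps differ by at most $C\varepsilon$. For $n\geq m$, inequality \eqref{EqTelescope} therefore gives
$$
|\varphi_{ts}-\varphi'_{ts}|_0\leq\Lambda\,n\big(C\varepsilon+2L(T/n)^{3/p}\big).
$$
Choose $n=m+\lceil\varepsilon^{-p/3}\rceil$ and use $\varepsilon\leq2r$ to conclude.
\end{proof}

\begin{remark}
By \eqref{EqTelescope}, $\varphi$ is the only flow with $|\varphi_{ts}-\mu_{ts}|_0=o(t-s)$ uniformly in $s$. In particular, for any $1<\theta<3/p$, it is characterized by the bound $|\varphi_{ts}-\mu_{ts}|_0\leq(t-s)^\theta$ for small $t-s$.
\end{remark}

\section{Appendix}

This Appendix is not used in the proof. The definition of a solution displayed in \cite{BR} has $C=1$, while the equivalent formulation given right after it has a remainder $O(|t-s|^{3/p})$, as in Definition \ref{DefSol}. The second reading is the correct one: with $C=1$, a solution need not exist.

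On $E=\RR^2$, with coordinates $(z_1,z_2)$, put $x_t=t^{1/p}$ and $y_t=7t^{2/p}$, and denote their increments by $x_{ts}$ and $y_{ts}$. The fields $V_{ts}=x_{ts}\,\partial_1$ and $W_{ts}=y_{ts}\sin(z_1)\,\partial_2$ form a weak geometric $(p,1)$-rough driver. The flow
$$
\varphi_{ts}(z)=\Big(z_1+x_{ts},\ z_2+\int_s^t\sin(z_1+x_{us})\,dy_u\Big)
$$
satisfies $|\varphi_{ts}-e_{ts}|_0\leq x_{ts}\,y_{ts}\leq7(t-s)^{3/p}$, so it is the solution given by Theorem \ref{ThmMain}. As $t\to0$, the second coordinate of $\varphi_{t0}(0)-\mu_{t0}(0)$ is
$$
\int_0^t\sin(x_u)\,dy_u-y_t\int_0^1\sin(\lambda x_t)\,d\lambda\ \sim\ \Big(\frac{14}{3}-\frac72\Big)t^{3/p}=\frac76\,t^{3/p}.
$$
Hence $\varphi$ violates the bound with $C=1$, and by uniqueness no other flow satisfies it.

\end{document}
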